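\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cV}{{\mathcal V}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{conj}[thm]{Conjecture}

\begin{document}
\title{Pointwise estimates and J\'arai's regularity problem in several variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
J\'arai's form of the second part of Hilbert's fifth problem asks whether every measurable solution of $f(x)=h(x,y,f(g_1(x,y)),\dots,f(g_n(x,y)))$ is analytic, given that $h$ and the $g_j$ are analytic and that the $g_j$ are submersions in $y$. We prove this for vector valued functions of any number of variables, with no compactness hypothesis, in three cases: when no two of the $g_j$ have a proper common factor (in particular, when they are in general position), when the $g_j$ are affine, and for arbitrary $g_j$ when $n\le2$. The main step is a Lipschitz estimate for measurable functions that satisfy an analytic relation on a set of positive measure. It is deduced from a characterization of Lipschitz functions by their values at generalized points. For the remaining inner maps, we reduce the problem to H\"older continuity, but we do not settle it.
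\end{abstract}

\section{Introduction}
In the second part of his fifth problem, Hilbert asked how far differentiability assumptions can be avoided in the solution of functional equations (see the survey \cite{Aczel}). J\'arai \cite{J86,J05} gave this question a precise form for equations in which the unknown function is not substituted into itself. Let $X\subseteq\R^r$, $Z\subseteq\R^m$ and $D\subseteq X\times\R^s$ be open, let $h\colon D\times Z^n\to\R^m$ and $g_j\colon D\to X$ be real analytic, and let $f\colon X\to Z$ satisfy
\begin{equation}\label{eqn_main}
f(x)=h\big(x,y,f(g_1(x,y)),\dots,f(g_n(x,y))\big),\qquad (x,y)\in D.
\end{equation}
Suppose that for each $x\in X$ there exists $y$ with $(x,y)\in D$ at which all $\partial_yg_j$ have rank $r$. If $f$ is measurable or has the Baire property, must $f$ be analytic?

J\'arai proved that such a solution is continuous, and that locally Lipschitz solutions are smooth. He also proved that continuous solutions are locally Lipschitz if $y$ can be chosen so that all $g_j(x,y)$ lie in one compact subset of $X$ (see \cite{J05} for these results). Without this hypothesis, the regularity at $x$ is inherited from points that may escape to the boundary when the equation is iterated. As far as we know, the literature contains no general solution of this step, nor of the passage from smooth to analytic solutions. Linear and related equations have been treated by distribution theory and by reduction to differential equations \cite{Swiatak,Pales}, and linear relations along planar webs in \cite{Pirio,Christ22}.

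Here we answer J\'arai's question affirmatively, for all $r,s,m$, when the inner maps $g_j$ are pairwise without proper common factor, when their fibres commute, and when $n\le2$ (Theorem \ref{thm_main}). This covers inner maps in general position and affine inner maps (Corollary \ref{cor_main}). We fall short of the full problem: for $r\ge2$ and $n\ge3$, inner maps with common factors and non-commuting fibres remain open.

One step of the method resembles Vernaeve's proof \cite{V} that pointwise regular Colombeau generalized functions are regular. There, the points at which a uniform estimate fails are gathered into a generalized point infinitely close to an ordinary point, and Landau's convexity of the growth rates of the derivatives then gives a contradiction. In section \ref{sec_pointwise}, we apply a similar scheme to a concave modulus of continuity (Lemma \ref{lemma_pointwise}). It shows that a finite family of functions on compact sets is Lipschitz as soon as, at each single point, one equation expresses the family through itself (Proposition \ref{prop_closed}). No uniformity in the point is required, and none is available in our application.

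In section \ref{sec_relations}, we construct such a family from one analytic relation, by solving the relation for the functions on its right hand side (Theorem \ref{thm_relation}). This replaces the compactness hypothesis. The elimination that we use imitates the construction of canonical bases in model theory \cite{Pillay}, and the pruning of fibres is akin to the method of refinements \cite{Christ98}. In section \ref{sec_analytic}, we show for arbitrary inner maps that H\"older solutions are analytic (Theorem \ref{thm_equivalent}). Their smoothness, which is essentially due to J\'arai, is obtained from Landau's convexity (used as in \cite{V}), and their analyticity from the good filtrations of the theory of $\mathcal D$-modules \cite{HTT}. Section \ref{sec_main} combines these results.

\section{Preliminaries}
Analytic means real analytic, and $\abs A$ is the Lebesgue measure of a set $A$. Values of functions are measured in the maximum norm. For a set $A$ of pairs, $A(u)=\{\theta:(u,\theta)\in A\}$.

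The data of equation \eqref{eqn_main} are fixed. After removing a closed subset from $D$, we may and do assume that \emph{all $\partial_yg_j$ have rank $r$ throughout $D$ and that the projection $\pi_0(x,y)=x$ maps $D$ onto $X$}.

\begin{df}
Two analytic submersions $\pi,\pi'$ on an open set $M\subseteq\R^N$ are \emph{coprime} if they have no common factor, i.e., if no non-constant analytic function on a connected open subset of $M$ has a differential that vanishes on both $\ker d\pi$ and $\ker d\pi'$. They are \emph{transversal} if $\ker d\pi+\ker d\pi'=\R^N$ everywhere, i.e., if $(\pi,\pi')$ is a submersion.
\end{df}
By the theorem of Frobenius, $\pi$ and $\pi'$ are coprime iff the analytic vector fields tangent to the fibres of either map, together with their iterated brackets, span $\R^N$ at a dense set of points. Transversal maps are coprime. By the rank condition, $\pi_0$ is transversal to each $g_j$.

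\begin{df}
The fibres of $g_1,\dots,g_n$ \emph{commute} near $p_0\in D$ if there exist analytic maps $(t,p)\mapsto\Gamma_j^tp\in D$, defined near $(0,p_0)\in\R^r\times D$, such that
\[
\Gamma_j^0=\mathrm{id},\qquad g_j\circ\Gamma_j^t=g_j,\qquad \Gamma_i^t\Gamma_j^{t'}=\Gamma_j^{t'}\Gamma_i^t\quad(i\ne j),
\]
and such that $t\mapsto\pi_0(\Gamma_j^tp_0)$ has an invertible differential at $0$.
\end{df}

\begin{lemma}\label{lemma_submersion}
Let $G(u,\theta)$ be smooth, with $\partial_\theta G(u_0,\theta_0)$ surjective. For all sufficiently small balls $V\ni u_0$ and $B\ni\theta_0$, and each bounded measurable function $g$:
\begin{enumerate}
\item $\abs{\{\theta\in B:G(u,\theta)\in A\}}\le C\abs A$, with $C$ independent of $u\in V$ and of the measurable set $A$
\item $u\mapsto g(G(u,\cdot))$ is a continuous map $V\to L^1(B)$
\item $u\mapsto\int\chi(\theta)g(G(u,\theta))\,d\theta$ is smooth on $V$, for each $\chi\in C_c^\infty(B)$.
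\end{enumerate}
\end{lemma}
\begin{proof}
For (1) and (3), take $G(u,\theta)$ and suitable components of $\theta$ as new variables of integration. Part (2) is clear for continuous $g$, and follows in general by (1) and approximation in $L^1$.
\end{proof}

Both parts of the next proposition go back to J\'arai \cite{J05}.
\begin{prop}\label{prop_Jarai}
Let $f$ be a solution of \eqref{eqn_main}.
\begin{enumerate}
\item If $f$ is measurable or has the Baire property, then $f$ is continuous.
\item If $f$ is analytic on a dense open subset of $X$, then $f$ is analytic.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Let $x_i\to x_0$ and $(x_0,y_0)\in D$. It suffices to find $y$ near $y_0$ such that $f(g_j(x_i,y))\to f(g_j(x_0,y))$ for all $j$, along a subsequence. If $f$ is measurable, lemma \ref{lemma_submersion}(2) gives convergence in measure, hence almost everywhere along a subsequence. If $f$ has the Baire property, its restriction to some residual set is continuous, and we can choose $y$ such that $g_j(x_0,y)$ and all $g_j(x_i,y)$ with large $i$ lie in this set.\\
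(2) The maps $g_j(x_0,\cdot)$ are open. So for some $y$, all $g_j(x_0,y)$ lie in the dense open set. For this $y$, the right hand side of \eqref{eqn_main} is analytic near $x_0$.
\end{proof}

\section{A pointwise characterization of Lipschitz functions}\label{sec_pointwise}
In this section, $K_j\subseteq\R^{r_j}$ are non-empty compact sets and $\phi_j\colon K_j\to\R^{m_j}$ are continuous ($0\le j\le n$). For $b,\delta\ge0$, let
\[
a(b)=\max_j\max_{u,u'\in K_j}\big(\abs{\phi_j(u)-\phi_j(u')}-b\abs{u-u'}\big),\qquad
\omega(\delta)=\inf_{b\ge0}\big(a(b)+b\delta\big).
\]
Then $\omega$ is a concave, non-decreasing modulus of continuity for all $\phi_j$, and $\omega(\delta)\to0$ as $\delta\to0$. In particular, $\omega$ is subadditive and $\omega(C\delta)\le C\omega(\delta)$ for $C\ge1$. We extend each component $\phi$ of $\phi_j$ to $\R^{r_j}$ by the formula $\inf_{u'\in K_j}(\phi(u')+\omega(\abs{u-u'}))$. The extensions still have modulus $\omega$.

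Following \cite{V}, but with sequences in place of nets, we view a sequence in $K_j$ that tends to $u_0$ as a generalized point infinitely close to $u_0$. The set of these sequences is the \emph{monad} $\mu_j(u_0)$. The maximizing pairs in the next proof are familiar from the theory of viscosity solutions \cite{IL}.

\begin{lemma}\label{lemma_pointwise}
The following are equivalent:
\begin{enumerate}
\item each $\phi_j$ is Lipschitz on $K_j$
\item for each $j$, each $u_0\in K_j$ and all $(u_i)_i,(u_i')_i\in\mu_j(u_0)$ for which $\delta_i=\abs{u_i-u_i'}$ satisfies $0<\delta_i=o(\omega(\delta_i))$, we have $\abs{\phi_j(u_i)-\phi_j(u_i')}=o(\omega(\delta_i))$.
\end{enumerate}
\end{lemma}
\begin{proof}
$(1)\Rightarrow(2)$: clear.\\
$(2)\Rightarrow(1)$: if (1) fails, then $a(i)>0$ for each $i\in\N$. Let the maximum that defines $a(i)$ be attained at $(j,u_i,u_i')$. Then $\delta_i>0$ and
\[
\omega(\delta_i)\le a(i)+i\delta_i=\abs{\phi_j(u_i)-\phi_j(u_i')}\le\omega(\delta_i).
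\]
So equality holds, and $\delta_i\le\omega(\delta_i)/i\le a(0)/i$. Along a subsequence, $j$ is constant and both sequences lie in one monad. This contradicts (2).
\end{proof}

\begin{prop}\label{prop_closed}
Suppose that for each $j$ and each $u_0\in K_j$, there exist a bounded Borel set $A\subseteq K_j\times\R^q$, finitely many smooth maps $G_\lambda$ from a neighbourhood of $A$ to $\R^{r_{j_\lambda}}$ with $\partial_\theta G_\lambda$ surjective on $A$, and a smooth function $H$ on an open set, with the following properties:
\begin{enumerate}
\item if $(u,\theta)\in A$ and $G_\lambda(u,\theta)\in K_{j_\lambda}$ for all $\lambda$, then
\begin{equation}\label{eqn_closed}
\phi_j(u)=H\big(u,\theta,(\phi_{j_\lambda}(G_\lambda(u,\theta)))_\lambda\big)
\end{equation}
\item $\abs{A(u_0)\setminus A(u)}\to0$ as $u\to u_0$ in $K_j$
\item $\Theta=\{\theta\in A(u_0):G_\lambda(u_0,\theta)\in K_{j_\lambda}\text{ for all }\lambda\}$ has positive measure.
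\end{enumerate}
Then each $\phi_j$ is Lipschitz on $K_j$.
\end{prop}
\begin{proof}
Let $j,u_0,u_i,u_i'$ be as in lemma \ref{lemma_pointwise}(2), and write $\omega_i=\omega(\delta_i)$. Using the extensions, let $z_\lambda=\phi_{j_\lambda}\circ G_\lambda$ and $z=(z_\lambda)_\lambda$. Choose a density point $\theta_0\in\Theta$. Choose balls $V\ni u_0$ and $B\ni\theta_0$ such that lemma \ref{lemma_submersion} applies to each $G_\lambda$, and such that $(u,\theta,z(u,\theta))$ stays in a compact convex subset of the domain of $H$ for $(u,\theta)\in V\times B$. For large $i$, the functions
\[
\Delta_{\lambda,i}(\theta)=\frac{z_\lambda(u_i,\theta)-z_\lambda(u_i',\theta)}{\omega_i}
\]
are uniformly bounded on $B$, since $\omega(C\delta_i)\le C\omega_i$. By lemma \ref{lemma_submersion}(3), $\int\chi\Delta_{\lambda,i}=O(\delta_i/\omega_i)\to0$ for each $\chi\in C_c^\infty(B)$. Hence $\Delta_{\lambda,i}\to0$ weak-$*$ in $L^\infty(B)$.

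Let $\Theta_i$ be the set of those $\theta\in\Theta\cap B$ for which (1) applies to both $(u_i,\theta)$ and $(u_i',\theta)$. By (2), and by lemma \ref{lemma_submersion}(2) for the indicator functions of the $K_{j_\lambda}$, we have $\abs{(\Theta\cap B)\setminus\Theta_i}\to0$. By the mean value theorem, uniformly for $\theta\in\Theta_i$,
\[
\frac{\phi_j(u_i)-\phi_j(u_i')}{\omega_i}=\sum_\lambda\partial_{z_\lambda}H\big(u_0,\theta,z(u_0,\theta)\big)\,\Delta_{\lambda,i}(\theta)+o(1).
\]
The integral of the right hand side over $\Theta_i$ tends to $0$, while $\abs{\Theta_i}\to\abs{\Theta\cap B}>0$. So the left hand side tends to $0$, and lemma \ref{lemma_pointwise} applies.
\end{proof}

\section{Analytic relations on sets of positive measure}\label{sec_relations}
In this section, all sets and functions are Borel.
\begin{df}
Let $F$ and $w$ be vector valued functions on $E\subseteq\R^N$. We say that $F$ \emph{depends on} $w$ on $E$ if $F(p)=H(p,w(p))$ for all $p\in E$, where $H$ is analytic on an open set that contains the graph of $w$ over $E$.
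\end{df}

\begin{lemma}\label{lemma_elimination}
Let $R(p,\zeta,z)$ be a scalar analytic function on $O\times B$, where $O$ is open and $B$ is an open ball. Let $(p,v(p))\in O$, $w(p)\in B$ and $R(p,v(p),w(p))=0$ for all $p\in E$. Let $E^0$ be the set of those $p\in E$ for which $R(p,v(p),\cdot)$ vanishes identically on $B$. Then $E\setminus E^0$ is a countable union of sets, on each of which some component of $w$ depends on $v$ and the other components of $w$.
\end{lemma}
\begin{proof}
For $p\in E\setminus E^0$, the function $R(p,v(p),\cdot)$ has a zero of finite order at $w(p)$. So there exist $\gamma$ and $i$ such that $\partial_z^\gamma R=0$ and $\partial_{z_i}\partial_z^\gamma R\ne0$ at $(p,v(p),w(p))$. In an open box around this point, the zero set of $\partial_z^\gamma R$ is the graph of an analytic function that gives $z_i$ in terms of the other variables. For each $(\gamma,i)$, countably many such boxes suffice.
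\end{proof}

\begin{cor}\label{cor_exchange}
Let $F$ depend on $(v,w)$ on a set of positive measure, and let $w$ have fewer components than $F$. Then, on a subset of positive measure, some component of $F$ depends on $v$ and the other components of $F$.
\end{cor}
\begin{proof}
We use induction on the number of components of $w$, the case of no components being trivial. On a subset of positive measure, $F_1=H(p,v,w)$, with $H$ analytic on a product $O\times B$. Apply lemma \ref{lemma_elimination} to $H(p,v,w)-F_1=0$, with $(v,F_1)$ in the role of $v$. If $\abs{E^0}>0$, then $F_1=H(p,v,c)$ on $E^0$, for any fixed $c\in B$. Otherwise, on a set of positive measure, one component of $w$ depends on $(v,F_1)$ and the tuple $w'$ of the other components. There, $(F_2,F_3,\dots)$ depends on $((v,F_1),w')$, and the induction hypothesis applies.
\end{proof}

\begin{thm}\label{thm_relation}
Let $n\ge1$, and let $\pi_j\colon M\to\R^{r_j}$ ($0\le j\le n$, $r_j\ge1$) be pairwise coprime analytic submersions on an open set $M\subseteq\R^N$. Let $\phi_j\colon\R^{r_j}\to\R^{m_j}$, with $m_0=1$. Suppose that $\phi_0\circ\pi_0$ depends on $(\phi_1\circ\pi_1,\dots,\phi_n\circ\pi_n)$ on a set $E_0\subseteq M$ of positive measure. Then $\phi_0$ is Lipschitz on a compact subset of $\pi_0(E_0)$ of positive measure.
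\end{thm}
\begin{proof}
(i) \emph{A minimal relation.} Consider all $E\subseteq E_0$ with $\abs E>0$ and all tuples $(\phi_1,\dots,\phi_n)$, with arbitrary $m_j\ge0$, for which
\begin{equation}\label{eqn_relation}
\phi_0(\pi_0p)=\tilde h\big(p,\phi_1(\pi_1p),\dots,\phi_n(\pi_np)\big),\qquad p\in E,
\end{equation}
for some analytic $\tilde h$. We choose them so that $m_1+\dots+m_n$ is minimal. This property persists on subsets of $E$ of positive measure. So we may suppose that $M$ is a small ball on which each $\pi_j$ is part of an analytic coordinate system $(\pi_j,\tau_j)$. We may also suppose that these coordinates are bounded and have Jacobians bounded above and below. Let $\sigma_j(u,t)$ be the inverse of $(\pi_j,\tau_j)$. Coprimality implies that $r_j<N$.

(ii) \emph{Solving for $\phi_j$.} Let $S_j^k$ be the set of all $(u,t_1,\dots,t_k)$ for which the points $p_l=\sigma_j(u,t_l)$ lie in $E$, with $S_j^0=\R^{r_j}$. On $S_j^k$, let
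\[
\Psi^k=\big(\phi_i(\pi_ip_l)\big)_{i\ne j,\ 1\le l\le k}.
\]
We claim that for $k\ge m_j$, the set $S_j^k$ is, up to a null set, a countable union of sets on which $\phi_j(u)$ depends on $\Psi^k$. For $j=0$, this follows from \eqref{eqn_relation}. For $j\ge1$, we show by induction on $k\le m_j$ that the same holds with $\Psi^k$ supplemented by $m_j-k$ of the components of $\phi_j(u)$. The case $k=0$ is trivial.

Let $k<m_j$ and $t=(t_1,\dots,t_k)$. Let $A\subseteq S_j^k$ be a set on which, after a permutation of the components,
\[
\phi_j=(\phi',\phi''),\qquad \phi'\in\R^{m_j-k},\qquad\phi''(u)=H(u,t,\Psi^k,\phi'(u)).
\]
For $(u,t)\in A$ and $p=\sigma_j(u,t_{k+1})\in E$, the expression
\[
R=\tilde h\big(p,\phi_1(\pi_1p),\dots,(z,H(u,t,\Psi^k,z)),\dots,\phi_n(\pi_np)\big)-\phi_0(\pi_0p),
\]
where the pair stands in the $j$-th place, vanishes at $z=\phi'(u)$. It is an analytic function of $(u,t,t_{k+1},\Psi^{k+1},z)$. We split the set of these $(u,t,t_{k+1})$ into countably many pieces to which lemma \ref{lemma_elimination} applies, with $v=\Psi^{k+1}$ and $w=\phi'$. It remains to show that $\abs{E^0}=0$ for each piece.

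Suppose not, and let $c$ be the centre of the ball $B$. By Fubini's theorem, we can fix $t$ such that the points $p=\sigma_j(u,t_{k+1})$ with $(u,t,t_{k+1})\in E^0$ form a set $E'\subseteq E$ of positive measure. Let $\tilde\phi_j(u)=H(u,t,\Psi^k(u,t),c)\in\R^k$ where this is defined, and $\tilde\phi_j(u)=0$ elsewhere. Since $R=0$ at $z=c$, equation \eqref{eqn_relation} holds on $E'$ with $(c,\tilde\phi_j)$ in place of $\phi_j$. As $k<m_j$, this contradicts minimality.

(iii) \emph{Iteration.} Fix $k\ge\max_jm_j$. A \emph{tree} of depth $0$ consists of a root $(j,u)$ only. A tree of depth $\ell+1$ with root $(j,u)$ consists of $k$ \emph{nodes} $p_l=\sigma_j(u,t_l)\in M$ and, for each $l$ and each $i\ne j$, a tree of depth $\ell$ with root $(i,\pi_ip_l)$. We consider trees of depth $N$, and collect all their parameters $t$ in a vector $\theta$. For fixed $j$, the pairs $(u,\theta)$ range over a bounded open set. The roots of the subtrees of depth $0$, which we call the \emph{ends}, have the form $(j_\lambda,G_\lambda(u,\theta))$ with $G_\lambda$ analytic.

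We claim that $\partial_\theta G_\lambda$ is surjective almost everywhere. Let now $p_1,\dots,p_N$ denote the successive nodes on the way to an end. Thus $p_{l+1}$ moves freely in the fibre of some $\pi_{i_l}$ through $p_l$, where $i_0=j$ and $i_l\ne i_{l-1}$, and $G_\lambda=\pi_{j_\lambda}p_N$. Let $V_l$ be the range of $\partial_\theta p_l$, and $d_l=\dim V_l$. By analyticity, the $d_l$ are locally constant on an open set of full measure, to which we restrict ourselves. We have
\[
d_1\ge1,\qquad V_l\supseteq\ker d\pi_{i_{l-1}},\qquad d_{l+1}=\dim(V_l+\ker d\pi_{i_l}).
\]
Suppose that $d_{l+1}=d_l<N$ near some point. There, $V_l$ contains both kernels. For fixed $u$, the map $\theta\mapsto p_l$ has constant rank, so its image is locally a submanifold of dimension $d_l$. The vector fields along the fibres of $\pi_{i_{l-1}}$ and $\pi_{i_l}$ are tangent to it, and hence so are their brackets. As $(u,\theta)\mapsto p_l$ is a submersion, these brackets fail to span $\R^N$ on an open set. This contradicts coprimality. Hence $d_N=N$, and the claim follows.

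Let $T_j$ be the set of those $(u,\theta)$ for which all nodes lie in $E$. The map that sends $(u,\theta)$ to the root of a given subtree of positive depth, together with the $k$ parameters attached to that root, is a submersion. So it pulls the null sets of (ii) back to null sets. We can therefore substitute the formulas of (ii) into each other. Up to a null set, $T_j$ is then a countable union of sets $A_{j\nu}$ on which all $\partial_\theta G_\lambda$ are surjective and on which \eqref{eqn_closed} holds with an analytic function $H_{j\nu}$.

(iv) \emph{A closed family of compact sets.} By the theorems of Fubini and Lusin, there exist compact sets $L_j\subseteq\pi_j(M)$, with $\abs{\pi_j(M)\setminus L_j}$ as small as we wish, such that:
\begin{itemize}
\item the restriction of $\phi_j$ to $L_j$ is continuous
\item for each $\nu$, the indicator function of $A_{j\nu}(u)$, as an element of $L^1$, depends continuously on $u\in L_j$
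\item for each $u\in L_j$, the sets $A_{j\nu}(u)$ cover $T_j(u)$ up to a null set.
\end{itemize}
Hence we find a compact set $C_0\subseteq E\cap\bigcap_j\pi_j^{-1}(L_j)$ with $\abs{C_0}>0$. For a compact set $C\subseteq M$, let $\ell_j(C,u)=\abs{\{t:\sigma_j(u,t)\in C\}}$. This is an upper semicontinuous function of $u$. For $c>0$, we define compact sets
\[
C_{i+1}=\{p\in C_i:\ell_j(C_i,\pi_jp)\ge c\},\qquad\text{where }j\equiv i\pmod{n+1},
\]
and $C_\infty=\bigcap_iC_i$. Each step removes entire fibres of measure less than $c$, and no fibre is removed twice. So $\abs{C_0\setminus C_\infty}$ is at most a constant times $c\sum_j\abs{\pi_j(M)}$. We fix $c$ so small that $\abs{C_\infty}>0$, and let $K_j=\pi_j(C_\infty)\subseteq L_j$. By continuity of the measure from above, $\ell_j(C_\infty,u)\ge c$ for \emph{every} $u\in K_j$.

Let $u_0\in K_j$. By Fubini's theorem, the trees with root $(j,u_0)$ and with all nodes in $C_\infty$ form a set of parameters $\theta$ of positive measure. Their ends lie in the sets $K_{j_\lambda}$. For some $\nu$, a subset of positive measure of these parameters lies in $A_{j\nu}(u_0)$. Thus the hypotheses of proposition \ref{prop_closed} hold at $u_0$, with $A=\{(u,\theta)\in A_{j\nu}:u\in K_j\}$. Hence $\phi_0$ is Lipschitz on $K_0$. Finally, $K_0\subseteq\pi_0(E_0)$, and $\abs{K_0}>0$ because $\abs{C_\infty}>0$.
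\end{proof}

\section{From H\"older continuity to analyticity}\label{sec_analytic}
In this section, the inner maps are subject to the rank condition only.

\begin{prop}\label{prop_smooth}
Let $f$ be a solution of \eqref{eqn_main} that is locally H\"older continuous with a fixed exponent $\alpha\in(0,1]$. Then $f$ is smooth.
\end{prop}
\begin{proof}
We say that $f$ has order $\beta>0$ at $x_0$ if there is a net $(v_\eps)_\eps$ of smooth functions on a ball $V\ni x_0$ such that, as $\eps\to0$,
\[
\sup_V\abs{f-v_\eps}=O(\eps^\beta),\qquad\sup_V\abs{\partial^\gamma v_\eps}=O(\eps^{-\abs\gamma})\quad\text{for all }\gamma.
\]
By mollification, $f$ has order $\alpha$ at each point.

Suppose that $f$ has order $\beta$ at each point, and let $(x_0,y_0)\in D$. Let $(v_{j,\eps})_\eps$ be corresponding nets at the points $g_j(x_0,y_0)$, and let $z_\eps=(v_{j,\eps}\circ g_j)_j$. Let $\chi$ be a test function with integral $1$ and with small support near $y_0$. For $x$ near $x_0$ and small $\eps$, let
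\[
v_\eps(x)=\int\chi(y)\Big(h(x,y,z_\eps)+\sum_j\partial_{z_j}h(x,y,z_\eps)\,(f-v_{j,\eps})(g_j(x,y))\Big)\,dy.
\]
By \eqref{eqn_main} and Taylor's formula, $f-v_\eps=O(\eps^{2\beta})$. In the $j$-th term of the sum, we take $g_j(x,y)$ and suitable components of $y$ as variables of integration. The bounded factor $f-v_{j,\eps}$ then no longer depends on $x$. So $v_\eps$ is smooth, and $\partial^\gamma v_\eps=O(\eps^{-\abs\gamma})$ by the chain rule. Thus $f$ has order $2\beta$ at each point, and by induction it has every order.

Let $l\in\N$, take a net of order $\beta>2l$, and let $w_\eps=v_\eps-v_{\eps/2}$. By the Landau--Kolmogorov inequality on the ball $V$,
\[
\norm{w_\eps}_{C^l}\le C\norm{w_\eps}_{C^0}^{1/2}\norm{w_\eps}_{C^{2l}}^{1/2}=O(\eps^{\beta/2-l}).
\]
Hence $v_{2^{-i}}$ converges in $C^l(V)$, and its limit is $f$.
\end{proof}

\begin{prop}\label{prop_analytic}
Each smooth solution $f$ of \eqref{eqn_main} is analytic.
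\end{prop}
\begin{proof}
Let $B_0\subseteq D$ be any closed ball. By proposition \ref{prop_Jarai}(2), it suffices to show that $f$ is analytic near some point of $\pi_0(B_0)$. We write $p=(x,y)$, $F_0=f\circ\pi_0$ and $F_j=f\circ g_j$. Let $w_1,w_2,\dots$ enumerate the components of all partial derivatives of $F_0,\dots,F_n$.

(i) \emph{A generic point.} We choose closed balls $B_i$, each in the interior of $B_{i-1}$, and call some of the $w_i$ \emph{basic}, as follows. If $w_i$ depends on the earlier basic functions on some non-empty open subset of $B_{i-1}$, we choose $B_i$ in this subset. Otherwise, $w_i$ is basic. Let $p_0\in\bigcap_iB_i$.

We claim that no non-zero analytic germ $R$ satisfies $R(p,w_{i_1}(p),\dots,w_{i_a}(p))=0$ for $p$ near $p_0$, where $i_1<\dots<i_a$ are indices of basic functions. Otherwise, choose $R$ with $a$ minimal; clearly $a\ge1$. Let $V\subseteq B_{i_a-1}$ be a small open neighbourhood of $p_0$, and let $\partial$ denote the derivative in the last variable. Suppose that some $\partial^lR$ does not vanish identically on the graph over $V$, and take $l$ minimal. The implicit function theorem for $\partial^{l-1}R$ then shows that $w_{i_a}$ is not basic. So all $\partial^lR$ vanish on this graph, and the relation holds for all nearby values of the last variable. By the minimality of $a$, all Taylor coefficients of $R$ in the last variable are zero, a contradiction.

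Let $\cA$ be the ring of germs at $p_0$ of analytic functions of $p$ and finitely many $w_i$. By the claim, each $a\in\cA$ is a unique analytic germ in $p$ and finitely many basic $w_i$. So $\cA$ is an integral domain. It is closed under the partial derivatives $\partial_k$ with respect to $p$. Let $\K$ be its field of fractions, and let $\cV$ be the $\K$-vector space with a basis of symbols $dw_i$, for $w_i$ basic. Define
\[
da=\sum_i\frac{\partial a}{\partial w_i}\,dw_i,\qquad
\nabla_k\sum_ic_i\,dw_i=\sum_i\big((\partial_kc_i)\,dw_i+c_i\,d(\partial_kw_i)\big).
\]
Then $d$ obeys the chain rule and annihilates analytic functions of $p$. The chain rule also gives $\nabla_kda=d(\partial_ka)$ for $a\in\cA$. For an analytic vector field $Y=\sum b_k\partial_k$, the operator $\nabla_Y=\sum b_k\nabla_k$ therefore satisfies $\nabla_Yda=d(Ya)$.

(ii) \emph{Finiteness.} Let $\cV_l$ be the span of the components of the $d\partial^\gamma F_j$ with $\abs\gamma\le l$ and $1\le j\le n$, and let $\cV_{-1}=0$. Let $\cU_l$ be the span of the components of the $d\partial^\gamma F_0$ with $\abs\gamma\le l$, and $\cU=\bigcup_l\cU_l$. By \eqref{eqn_main}, $\cU_0\subseteq\cV_0$. The $\nabla_k$ induce commuting $\K$-linear maps on $\mathrm{gr}\,\cV=\bigoplus_l\cV_l/\cV_{l-1}$. They make it a module over a polynomial ring over $\K$, generated by the components of $dF_1,\dots,dF_n$. By Hilbert's basis theorem, the submodule $\bigoplus_l(\cU\cap\cV_l)/(\cU\cap\cV_{l-1})$ is generated by the classes of finitely many elements of some $\cU_{l_0}$. By induction on $l$, it follows that
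\begin{equation}\label{eqn_good}
\cU\cap\cV_l\subseteq\cU_{l+l_0},\qquad l\ge0.
\end{equation}
Fix $k\le r$. By the rank condition, there are analytic vector fields $Y_j=\partial_{x_k}+b_j(p)\cdot\partial_y$ with $Y_jg_j=0$. As $\nabla_{Y_j}dF_j=0$, the operator $P=\nabla_{Y_1}\cdots\nabla_{Y_n}$ induces zero on $\mathrm{gr}\,\cV$. This means that $P\cV_l\subseteq\cV_{l+n-1}$. On functions of $x$ alone, each $Y_j$ acts as $\partial_{x_k}$. Hence, componentwise,
\[
d\partial_{x_k}^{nc}F_0=P^c\,dF_0\in\cV_{nc-c},\qquad c\in\N.
\]
Take $c=l_0+1$ and $l=rnc$. If $\gamma\in\N^r$ and $\abs\gamma=l$, then $\gamma_k\ge nc$ for some $k$. So $d\partial_x^\gamma F_0\in\cV_{l-c}$. By \eqref{eqn_good}, we conclude that $\cU_l=\cU_{l-1}$.

(iii) \emph{A differential equation.} Near $p_0$, write
\[
(\partial_x^\gamma F_0)_{\abs\gamma\le l}=\psi(p,w),\qquad(\partial_x^\gamma F_0)_{\abs\gamma<l}=\psi'(p,w),
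\]
where $\psi,\psi'$ are analytic and $w$ is a finite tuple of basic functions. By (ii), $\partial_w\psi$ and $\partial_w\psi'$ have the same rank $\rho$ over $\K$. So the minors of order $\rho+1$ of $\partial_w\psi$ vanish identically. By (i), some minor of order $\rho$ of $\partial_w\psi'$ is non-zero at $(p_1,w(p_1))$, for points $p_1=(x_1,y_1)$ arbitrarily close to $p_0$. By the constant rank theorem, $\psi$ is an analytic function of $(p,\psi')$ near such a point.

Setting $y=y_1$, we find that $J=(\partial^\gamma f)_{\abs\gamma<l}$ satisfies $\partial_kJ=\Xi_k(x,J)$ near $x_1$, for $1\le k\le r$, with $\Xi_k$ analytic. Then $t\mapsto J(x_1+t\xi)$ solves an analytic ordinary differential equation that depends analytically on the parameter $\xi$. So $J(x_1+\xi)$ is analytic for small $\xi$.
\end{proof}

\begin{thm}\label{thm_equivalent}
For a continuous solution $f$ of \eqref{eqn_main}, the following are equivalent:
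\begin{enumerate}
\item for some $\alpha\in(0,1]$, almost all of $X$ is covered by countably many Borel sets on each of which $f$ is $\alpha$-H\"older continuous
\item for some $\alpha\in(0,1]$, $f$ is locally $\alpha$-H\"older continuous
\item $f$ is smooth
\item $f$ is analytic.
\end{enumerate}
\end{thm}
\begin{proof}
$(1)\Rightarrow(2)$: we use a Steinhaus type argument, as in \cite{J05}. Let $(x_0,y_0)\in D$. Choose small balls $V\ni x_0$ and $B\ni y_0$ such that lemma \ref{lemma_submersion} applies to all $g_j$, and such that all $g_j(V\times B)$ lie in a compact set $Q\subseteq X$. By (1), there is a finite disjoint union $K$ of compact sets on which $f$ is $\alpha$-H\"older, with $\abs{Q\setminus K}$ as small as we wish. Then $f$ is $\alpha$-H\"older on $K$. By lemma \ref{lemma_submersion}(1), we can arrange that
\[
\abs{\{y\in B:g_j(x,y)\notin K\}}<\abs B/(2n)\qquad\text{for all }x\in V\text{ and all }j.
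\]
For $x,x'\in V$, there is then $y\in B$ such that all $g_j(x,y)$ and $g_j(x',y)$ lie in $K$. As $h$ is Lipschitz on compact sets, \eqref{eqn_main} gives $\abs{f(x)-f(x')}\le C\abs{x-x'}^\alpha$.\\
$(2)\Rightarrow(3)\Rightarrow(4)$: by propositions \ref{prop_smooth} and \ref{prop_analytic}.\\
$(4)\Rightarrow(1)$: clear.
\end{proof}

\section{J\'arai's problem}\label{sec_main}
\begin{thm}\label{thm_main}
Suppose that for almost every $x_0\in X$, there exists $p_0=(x_0,y_0)\in D$ near which one of the following conditions holds:
\begin{enumerate}
\item there are analytic submersions $\pi_1,\dots,\pi_k$ such that $\pi_0,\pi_1,\dots,\pi_k$ are pairwise coprime, and each $g_j$ factors analytically through one of $\pi_1,\dots,\pi_k$
\item the fibres of $g_1,\dots,g_n$ commute
\item $n\le2$.
\end{enumerate}
Then each solution of \eqref{eqn_main} that is measurable or has the Baire property is analytic.
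\end{thm}
Condition (1) holds in particular if any two of the $g_j$ are coprime or have the same fibres.
\begin{proof}
By proposition \ref{prop_Jarai}, the solution $f$ is continuous. Let $\phi$ be a component of $f$, and let $S\subseteq X$ be a Borel set with $\abs S>0$. We show that $\phi$ is Lipschitz on a compact subset of $S$ of positive measure. Applying this to the components in turn, and exhausting $X$, we then obtain condition (1) of theorem \ref{thm_equivalent} with $\alpha=1$, which proves the theorem.

Choose a density point $x_0\in S$ for which a point $p_0$ as in the statement exists. Let $M$ be a small ball around $p_0$. Then $E_0=M\cap\pi_0^{-1}(S)$ has positive measure.

(1) Each $f\circ g_j$ is a continuous function of one of $\pi_1,\dots,\pi_k$. So theorem \ref{thm_relation} applies to \eqref{eqn_main} on $E_0$.

(2) Let $k=nm+1$. For $p\in M$, for small $t=(t_{j,i})_{j\le n,\,i\le k}$ with $t_{j,i}\in\R^r$, and for $I\in\{1,\dots,k\}^n$, let
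\[
p_I=\Gamma_1^{t_{1,I_1}}\cdots\Gamma_n^{t_{n,I_n}}p,\qquad x_I=\pi_0(p_I).
\]
As the $\Gamma_j$ commute, $g_j(p_I)$ does not depend on $I_j$. By \eqref{eqn_main}, the $k^n$ functions $\phi(x_I)$ of $(p,t)$ therefore depend on the $nmk^{n-1}<k^n$ components of the $f(g_j(p_I))$. By lemma \ref{lemma_submersion}(2), the set of $(p,t)$ for which all $x_I$ lie in $S$ has positive measure, since it contains $E_0\times\{0\}$. By corollary \ref{cor_exchange}, some $\phi(x_I)$ depends on the other $\phi(x_J)$ on a subset of positive measure.

The maps $(p,t)\mapsto x_I$ are pairwise transversal. Indeed, if $I_j\ne J_j$, then $\partial x_I/\partial t_{j,I_j}$ and $\partial x_J/\partial t_{j,J_j}$ are invertible, while $\partial x_I/\partial t_{j,J_j}$ and $\partial x_J/\partial t_{j,I_j}$ vanish. So theorem \ref{thm_relation} applies.

(3) We may suppose that $n=2$, by repeating $g_1$ if necessary. Consider the Lie algebra generated by the analytic vector fields tangent to the fibres of $g_1$ or $g_2$. Its rank is locally constant outside a closed null set. Choose a point of $E_0$ outside this set whose projection is a density point of $S$, and let $L$ be a small piece of the leaf through it.

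The leaf contains the fibres of $g_1$ and $g_2$ locally, and $d\pi_0$ maps $\ker dg_j$ onto $\R^r$. So $\pi_0|_L$ is a submersion, and $E_0\cap L$ has positive measure in $L$. Both $g_j|_L$ have the constant rank $\dim L-s$. If this rank is $0$, then $f$ is analytic on the open set $\pi_0(L)$ by \eqref{eqn_main}, and we are done. Otherwise, $g_j|_L$ factors through a submersion $\pi_j$ with the same fibres. By the definition of $L$, the maps $\pi_1$ and $\pi_2$ are coprime. Each of them is transversal to $\pi_0|_L$. So theorem \ref{thm_relation} applies on $L$.
\end{proof}

\begin{cor}\label{cor_main}
The answer to J\'arai's question is affirmative in each of the following cases:
\begin{enumerate}
\item the inner maps are in general position, i.e., for $i\ne j$, the map $(g_i,g_j)$ has rank $2r$ at some point of each component of $D$
\item the inner maps are affine
\item $r=1$; or $X\subseteq\mathbb C$, $D\subseteq\mathbb C\times\mathbb C^{s'}$ and the inner maps are holomorphic.
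\end{enumerate}
\end{cor}
\begin{proof}
(1) By analyticity, the $g_j$ are pairwise transversal outside a closed null set.\\
(2) If $g_j(x,y)=A_jx+B_jy+c_j$, choose $L_j$ with $A_j+B_jL_j=0$, and let $\Gamma_j^t(x,y)=(x+t,y+L_jt)$.\\
(3) On each component of $D$, the form $dg_i\wedge dg_j$ vanishes either identically or on a closed null set only. So near almost every point, $g_i$ and $g_j$ have the same fibres or are transversal.
\end{proof}

\begin{ex}
Let $X=(0,\infty)^2$ and $D=\{(x,y)\in X\times X:y_1>x_1\}$. For distinct $c_1,\dots,c_n\ge0$, let
\[
g_j(x,y)=(y_1+c_jx_1,\ y_2+c_jx_1^2).
\]
J\'arai's compactness hypothesis fails, and no two of the $g_j$ are transversal. Nevertheless, for each analytic $h$, all measurable solutions of \eqref{eqn_main} are analytic.
\end{ex}
\begin{proof}
The first coordinate of $g_j(x,y)$ exceeds $x_1$, so no compact set is as required. The kernel of $dg_j$ is spanned by $\partial_{x_2}$ and $Y_j=\partial_{x_1}-c_j(\partial_{y_1}+2x_1\partial_{y_2})$. For $i\ne j$, two such kernels span a space of dimension $3$ only. Adding $[Y_i,Y_j]=2(c_i-c_j)\partial_{y_2}$, we obtain $\R^4$. So the $g_j$ are pairwise coprime.
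\end{proof}

The proof of theorem \ref{thm_relation} shows that \emph{all} functions in a minimal relation are Lipschitz on suitable sets. This is what a common factor obstructs. If $q$ is a common factor of $\pi_1$ and $\pi_2$, an arbitrary function of $q$ can be added to $\phi_1$ and subtracted from $\phi_2$ without changing $\phi_1\circ\pi_1+\phi_2\circ\pi_2$. We expect that this freedom never affects $\phi_0$. By the proof of theorem \ref{thm_main}, the following statement would settle J\'arai's problem completely. We have not been able to prove it.
\begin{conj}
Theorem \ref{thm_relation} remains true if we only suppose that $\pi_0$ is transversal to each of $\pi_1,\dots,\pi_n$.
\end{conj}

\begin{thebibliography}{99}
\bibitem{Aczel} J.~Acz\'el, The state of the second part of Hilbert's fifth problem, Bull.\ Amer.\ Math.\ Soc.\ 20 (1989), 153--163.
\bibitem{Christ98} M.~Christ, Convolution, curvature, and combinatorics: a case study, Internat.\ Math.\ Res.\ Notices (1998), 1033--1048.
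\bibitem{Christ22} M.~Christ, A three term sublevel set inequality, arXiv:2204.04346.
\bibitem{HTT} R.~Hotta, K.~Takeuchi, T.~Tanisaki, \emph{D-Modules, Perverse Sheaves, and Representation Theory}, Birkh\"auser, 2008.
\bibitem{IL} H.~Ishii, P.-L.~Lions, Viscosity solutions of fully nonlinear second-order elliptic partial differential equations, J.\ Differential Equations 83 (1990), 26--78.
\bibitem{J86} A.~J\'arai, On regular solutions of functional equations, Aequationes Math.\ 30 (1986), 21--54.
\bibitem{J05} A.~J\'arai, \emph{Regularity Properties of Functional Equations in Several Variables}, Springer, 2005.
\bibitem{Pales} Zs.~P\'ales, On reduction of linear two variable functional equations to differential equations without substitutions, Aequationes Math.\ 43 (1992), 236--247.
\bibitem{Pillay} A.~Pillay, \emph{Geometric Stability Theory}, Oxford University Press, 1996.
\bibitem{Pirio} L.~Pirio, Abelian functional equations, planar web geometry and polylogarithms, Selecta Math.\ 11 (2005), 453--489.
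\bibitem{Swiatak} H.~\'Swiatak, The regularity of the locally integrable and continuous solutions of nonlinear functional equations, Trans.\ Amer.\ Math.\ Soc.\ 221 (1976), 97--118.
\bibitem{V} H.~Vernaeve, Pointwise characterizations in generalized function algebras, Monatsh.\ Math.\ 158 (2009), 195--213.
\end{thebibliography}
\end{document}
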